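\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\newcommand{\half}{\tfrac12}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\Cl}{\mathrm{C}\ell}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A short proof of the geometric construction of $F_4$ and $E_8$]
{A short proof of the geometric construction of the exceptional Lie
  algebras $F_4$ and $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We give a short proof of Figueroa-O'Farrill's theorem that the
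  Killing superalgebras of the round spheres $S^7$, $S^8$ and $S^{15}$
  are the compact Lie algebras $\fso_9$, $\ff_4$ and $\fe_8$.  The
  brackets are computed at one point of the sphere.  The Jacobi
  identity holds because the squared norm of its obstruction is a
  multiple of $N-n^2+7n-8$, where $N$ is the rank of the real spinor
  bundle of $S^n$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The compact Lie algebras $\ff_4$ and $\fe_8$ can be built by adjoining
a spinor module to $\fso_9$ and to $\fso_{16}$, a construction which
goes back to Witt \cite{Witt}.  Figueroa-O'Farrill \cite{JMF} gave it
a geometric meaning.  The Killing vectors and Killing spinors of the
unit sphere $S^n$ carry natural brackets, modelled on those of
supergravity, and form its Killing superalgebra $\fk(S^n)$.  His
theorem is that \emph{for $n=7,8,15$ these brackets obey the Jacobi
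identity, and there are isomorphisms of real Lie algebras}
\begin{equation}
  \label{eq:main}
  \fk(S^7)\cong\fso_9~,\qquad \fk(S^8)\cong\ff_4~,\qquad
  \fk(S^{15})\cong\fe_8~,
\end{equation}
\emph{where the right-hand sides are the compact real forms.}  The
proof in \cite{JMF} finds the brackets using B\"ar's cone construction
and a theorem on its equivariance.  It then obtains the Jacobi
identity from tensor product decompositions done by computer, and
refers to Adams \cite{Adams} to identify the exceptional algebras.

The hard step is the Jacobi identity for three spinors, and it has
been proved in many ways.  There are calculations in \cite{Adams} and,
with Fierz identities, in \cite[\S6.A]{GSW}; others use pure spinors
\cite{SS} or triality \cite{Kollross,HS}.  Moroianu and Semmelmann
\cite{MS} gave a conceptual argument, written out for $\fe_8$.  They
split the exterior square of the half-spinor module into the
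irreducible pieces $\Lambda^2\RR^{16}$ and $\Lambda^6\RR^{16}$ and
count the invariants in its symmetric square, so as to exclude
invariant four-forms.

In this note we prove all of \eqref{eq:main} without the cone and
without decomposing any tensor product.  The brackets can be read off
at one point of the sphere.  The obstruction to the Jacobi identity is
then an explicit four-form $\Omega$ on the $N$-dimensional space of
Killing spinors, and counting anticommuting pairs of matrices gives
\begin{equation*}
  \|\Omega\|^2=\tfrac32\,n(n+1)\,N\,\bigl(N-n^2+7n-8\bigr)~.
\end{equation*}
The last factor is zero for $(n,N)=(7,8)$, $(8,16)$ and $(15,128)$.
The same matrices display the roots, which identify the three
algebras.

Several of the ideas have earlier sources.  That the obstruction is a
four-form is due to Kostant \cite{Kostant} and to Heintze and Ziller
\cite{HZ}; see \cite[\S2]{MS}.  Our count of signs is the one behind a
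familiar gamma-matrix contraction in Fierz calculations.  Deducing the
vanishing of the four-form from positivity underlies the symmetric
space theorem of Goddard, Nahm and Olive \cite{GNO}.  We also believe,
although we have not been able to consult the text, that Witt
\cite{Witt} used a trace criterion of this kind.  We therefore claim
no priority for that principle.  Our contribution is a complete and
elementary proof of the geometric theorem, uniform in the three
spheres.

The plan is as follows.  Section~\ref{sec:algebra} computes the norm
of $\Omega$.  Section~\ref{sec:KSA} defines the Killing superalgebra
of a sphere, finds its brackets and proves the Jacobi identity.
Section~\ref{sec:three} establishes the isomorphisms \eqref{eq:main},
and Section~\ref{sec:conc} contains two further remarks on the norm
formula.

\section{Spinorial preliminaries}
\label{sec:algebra}

This section is linear algebra.  Throughout the note $n\geq4$, and all
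vector spaces are real unless they are explicitly complexified.

\subsection{Clifford modules}

The \textbf{Clifford algebra} $\Cl_n$ has generators
$\be_1,\dots,\be_n$ and relations
$\be_i\be_j+\be_j\be_i=-2\delta_{ij}\one$.  Fix an irreducible
$\Cl_n$-module $\fM$, let $N$ be its dimension and let $\gamma_i$ be
the action of $\be_i$.  Fix also a positive-definite inner product
$(-,-)$ on $\fM$ for which the $\gamma_i$ are orthogonal, and hence
skewsymmetric.  One exists by averaging over the finite group which
they generate.

Writing $\RR(k)$ for the algebra of real $k\times k$ matrices, one has
$\Cl_7\cong\RR(8)\oplus\RR(8)$, $\Cl_8\cong\RR(16)$ and
$\Cl_{15}\cong\RR(128)\oplus\RR(128)$ \cite[\S I.4]{LM}.  Thus
\begin{equation}
  \label{eq:N}
  N=8,\ 16,\ 128\qquad\text{for}\qquad n=7,\ 8,\ 15~.
\end{equation}
For $n=7,15$ either of the two irreducible modules may be used.  In
these dimensions $\gamma_1\cdots\gamma_n$ commutes with every
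$\gamma_i$ and squares to $\one$, so irreducibility gives
\begin{equation}
  \label{eq:vol}
  \gamma_1\gamma_2\cdots\gamma_n=\pm\one\qquad(n=7,15)~.
\end{equation}

\subsection{Two traces}

Put $m=n+1$ and $\gamma_m=\one$.  The letters $a,b,c$ will denote
two-element subsets of $\{1,\dots,m\}$, of which there are
$d=\half n(n+1)$.  For $a=\{i,j\}$ with $i<j$, let
\begin{equation*}
  J_a=\gamma_i\gamma_j~.
\end{equation*}
The $J_a$ are thus the products of one or two of
$\gamma_1,\dots,\gamma_n$.  By the Clifford relations, each $J_a$ is
skewsymmetric and squares to $-\one$.  Moreover $J_a$ and $J_b$
anticommute if $a$ and $b$ share exactly one element, and commute
otherwise.

Hence, for fixed $a$, the product $J_aJ_bJ_aJ_b$ equals $-\one$ for
$2(n-1)$ values of $b$ and $+\one$ for all the others.  This gives our
first trace,
\begin{equation}
  \label{eq:tr4}
  \sum_{a,b}\tr(J_aJ_bJ_aJ_b)=dN\bigl(d-4(n-1)\bigr)~.
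\end{equation}
If $a\neq b$, let $c$ consist of an element of $a\setminus b$ and an
element outside $a\cup b$, which exists since $m\geq5$.  Conjugation
by $J_c$ reverses the sign of $J_aJ_b$, which is therefore traceless.
This gives our second trace,
\begin{equation}
  \label{eq:tr2}
  \tr(J_aJ_b)=-N\delta_{ab}~.
\end{equation}

\subsection{A sum of squares}

Define two tensors on $\fM$ by
\begin{equation}
  \label{eq:Omega}
  T(\ve_1,\ve_2,\ve_3,\ve_4)=\sum_a(J_a\ve_1,\ve_2)(J_a\ve_3,\ve_4)
  \qquad\text{and}\qquad \Omega=T+\sigma T+\sigma^2T~,
\end{equation}
where $\sigma$ permutes the first three arguments cyclically.  In an
orthonormal basis of $\fM$ we have
$T_{pqrs}=\sum_a(J_a)_{pq}(J_a)_{rs}$ and
$(\sigma T)_{pqrs}=T_{qrps}$.  We give tensors the usual inner
product, so that $\|\Omega\|^2$ is the sum of the squares of the
components of $\Omega$.  The skewsymmetry of the $J_a$ gives
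\begin{align*}
  \langle T,T\rangle
  &=\sum_{a,b}\sum_{p,q,r,s}(J_a)_{pq}(J_b)_{pq}(J_a)_{rs}(J_b)_{rs}
    =\sum_{a,b}\bigl(\tr(J_aJ_b)\bigr)^2~,\\
  \langle T,\sigma T\rangle
  &=\sum_{a,b}\sum_{p,q,r,s}(J_a)_{pq}(J_b)_{qr}(J_a)_{rs}(J_b)_{ps}
    =-\sum_{a,b}\tr(J_aJ_bJ_aJ_b)~.
\end{align*}
As $\sigma$ is an isometry of order three,
$\|\Omega\|^2=3\langle T,T\rangle+6\langle T,\sigma T\rangle$.
Inserting \eqref{eq:tr4} and \eqref{eq:tr2}, we find
\begin{equation}
  \label{eq:norm}
  \|\Omega\|^2=3dN\bigl(N-2d+8(n-1)\bigr)=3dN\bigl(N-n^2+7n-8\bigr)~.
\end{equation}
For $n=7,8,15$ the values of $n^2-7n+8$ are $8,16,128$.  By
\eqref{eq:N} these are the values of $N$, and therefore
\begin{equation}
  \label{eq:zero}
  \Omega=0\qquad(n=7,8,15)~.
\end{equation}

\section{The Killing superalgebra of a sphere}
\label{sec:KSA}

Here we define $\fk(S^n)$, express its brackets through the $J_a$, and
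show that it is a Lie algebra if and only if $\Omega=0$.

\subsection{Killing vectors}

Let $(S^n,g)$ be the unit sphere in $\RR^m$ and $\nabla$ its
Levi-Civita connection.  We work at the pole $o=\be_m$, where
$\be_1,\dots,\be_n$ is an orthonormal frame.  For $i<j$ let
$E_{ij}\in\fso_m$ send $\be_j$ to $\be_i$, send $\be_i$ to $-\be_j$
and annihilate the other basis vectors.

The Killing vectors of $S^n$ are the fields $K(x)=Bx$ with
$B\in\fso_m$.  They form a Lie algebra $\fk_0$, which $K\mapsto-B$
identifies with $\fso_m$, and the fields $K_a(x)=K_{ij}(x)=E_{ij}x$
are a basis.  Since $\nabla_YK$ is the tangential part of $BY$, the
coefficients of a Killing vector can be read off at $o$:
\begin{equation}
  \label{eq:coeff}
  K=\sum_{i\leq n}g_o(K,\be_i)\,K_{im}
  +\sum_{i<j\leq n}g_o(\nabla_{\be_j}K,\be_i)\,K_{ij}~.
\end{equation}

\subsection{Killing spinors}

The \textbf{spinor bundle} of $S^n$ is the bundle with fibre $\fM$
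associated to the spin structure.  Here $\fso_n$ acts on $\fM$ by
$\rho(E_{ij})=-\half\gamma_i\gamma_j$.  The induced connection
$\nabla$ preserves the inner product and the Clifford action
$Y\cdot\ve$ of vectors on spinors.  The space $\fk_1$ of
\textbf{Killing spinors} consists of the sections $\ve$ with
\begin{equation}
  \label{eq:KS}
  \nabla_Y\ve=\half Y\cdot\ve\qquad\text{for all }Y~.
\end{equation}

These are the parallel sections of the connection
$D_Y=\nabla_Y-\half Y\cdot{}$.  In any orthonormal frame the unit
sphere has Riemann curvature $R(\be_i,\be_j)=E_{ij}$, so the curvature
of $D$ is
\begin{equation*}
  R^D(\be_i,\be_j)=\rho(E_{ij})
  +\tfrac14(\gamma_i\gamma_j-\gamma_j\gamma_i)=0~.
\end{equation*}
As $S^n$ is simply connected, evaluation at $o$ is an isomorphism
$\fk_1\to\fM$.  We identify the two spaces in this way.

\subsection{The brackets}

The \textbf{spinorial Lie derivative} along a Killing vector $K$ is
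$\eL_K=\nabla_K-\rho(\nabla K)$, where $\nabla K$ is the skewsymmetric
endomorphism $Y\mapsto\nabla_YK$.  It is the infinitesimal action of
isometries on spinors and has the standard properties \cite{Kosmann}
\begin{equation*}
  [\eL_K,\nabla_Y]=\nabla_{[K,Y]}~,\qquad
  [\eL_K,Y\cdot{}]=[K,Y]\cdot{}~,\qquad
  [\eL_K,\eL_{K'}]=\eL_{[K,K']}~,
\end{equation*}
for Killing vectors $K,K'$ and any vector field $Y$.  By the first two
it preserves $\fk_1$, and by the third it makes $\fk_1$ a
$\fk_0$-module.

The \textbf{Killing superalgebra} is the $\ZZ_2$-graded space
$\fk=\fk(S^n)=\fk_0\oplus\fk_1$ with the following skewsymmetric
bracket.  On $\fk_0$ it is the Lie bracket of vector fields.  For
$K\in\fk_0$ and $\ve\in\fk_1$ it is $[K,\ve]=\eL_K\ve$.  For
$\ve_1,\ve_2\in\fk_1$ it is the vector field $V=[\ve_1,\ve_2]$ defined
by
\begin{equation}
  \label{eq:current}
  g(V,Y)=(Y\cdot\ve_1,\ve_2)~.
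\end{equation}
We claim that
\begin{equation}
  \label{eq:brackets}
  [K_a,\ve]=\half J_a\ve\qquad\text{and}\qquad
  [\ve_1,\ve_2]=\sum_a(J_a\ve_1,\ve_2)\,K_a~.
\end{equation}
At $o$ we have $K_{im}=\be_i$ and $\nabla K_{im}=0$, so
$\eL_{K_{im}}\ve=\half\gamma_i\ve$ there, by \eqref{eq:KS}.  For
$i<j\leq n$ we have $K_{ij}=0$ and $\nabla K_{ij}=E_{ij}$ at $o$, so
$\eL_{K_{ij}}\ve=\half\gamma_i\gamma_j\ve$ there.  This proves the
first formula.  Next, differentiating \eqref{eq:current} with the help
of \eqref{eq:KS} gives
\begin{equation*}
  g(\nabla_XV,Y)
  =\half\bigl(Y\cdot X\cdot\ve_1-X\cdot Y\cdot\ve_1,\ \ve_2\bigr)~.
\end{equation*}
This is skewsymmetric in $X$ and $Y$, so $V\in\fk_0$.  Its
coefficients in \eqref{eq:coeff} are $(\gamma_i\ve_1,\ve_2)$ and
$(\gamma_i\gamma_j\ve_1,\ve_2)$, which proves the second formula.

The sign in \eqref{eq:current} deserves a comment.  It makes the
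bracket of two spinors the transpose of the action of $\fk_0$, which
is the convention used in \cite[\S\S4--5]{JMF} to obtain the compact
forms.  The formula in \cite[\S2.3]{JMF} has the two spinors in the
other order, and hence the opposite sign.  Changing this sign replaces
$\fk$ by $\fk_0\oplus i\fk_1\subset\fk\otimes\CC$.  Our proof
therefore covers that choice too, and shows that it gives the
noncompact duals of the algebras in \eqref{eq:main}.

\subsection{The Jacobi identity}
\label{sec:jacobi}

Give $\fk_0\cong\fso_m$ the invariant inner product
$-\tfrac14\tr(BB')$, for which
$\langle K_a,K_b\rangle=\half\delta_{ab}$.  Give $\fk_1$ the inner
product of $\fM$, and declare the two summands orthogonal.  By
\eqref{eq:brackets},
\begin{equation*}
  \langle[K_a,\ve_1],\ve_2\rangle=\half(J_a\ve_1,\ve_2)
  =\langle K_a,[\ve_1,\ve_2]\rangle~.
\end{equation*}
Thus $\langle[x,y],z\rangle$ is totally skewsymmetric on $\fk$; that
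is, the inner product is invariant.  Consequently
\begin{align*}
  W(x,y,z,w)&:=\bigl\langle[[x,y],z]+[[y,z],x]+[[z,x],y],\ w\bigr\rangle\\
  &\phantom{:}=\langle[x,y],[z,w]\rangle+\langle[y,z],[x,w]\rangle
   +\langle[z,x],[y,w]\rangle~.
\end{align*}
The first line is skewsymmetric in $x,y,z$ and the second in $z,w$, so
$W$ is a four-form.  The Jacobi identity says that $W=0$.

Take each argument in $\fk_0$ or in $\fk_1$.  If an odd number lie in
$\fk_1$, then $W$ vanishes by the grading.  If at least two lie in
$\fk_0$, we may take them to be $x$ and $y$, and $W$ vanishes because
$\fk_0$ and $\fk_1$ are $\fk_0$-modules.  If all four lie in $\fk_1$,
then $W=\half\Omega$ by \eqref{eq:brackets} and \eqref{eq:Omega}.  So
$\fk$ is a Lie algebra if and only if $\Omega=0$, and by
\eqref{eq:zero} this holds for $n=7,8,15$.

\section{The Lie algebras of $S^7$, $S^8$ and $S^{15}$}
\label{sec:three}

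Let $n=7$, $8$ or $15$.  We finish the proof of \eqref{eq:main} by
listing the roots of $\fk$, using three textbook facts
\cite[Chapters~II, IV and~VI]{Knapp}.  A real Lie algebra with an
invariant positive-definite inner product is the sum of its centre and
a compact semisimple ideal.  The root spaces of its complexification,
relative to a maximal abelian subalgebra, are one-dimensional.
Finally, a compact semisimple Lie algebra is determined up to
isomorphism by its root system.

Let $\ell=\lfloor m/2\rfloor$.  The elements $H_k=K_{2k-1,2k}$,
$1\leq k\leq\ell$, span the standard maximal abelian subalgebra $\ft$
of $\fk_0\cong\fso_m$.  A vector in $\fk\otimes\CC$ has
\textbf{weight} $\mu\in\RR^\ell$ if each $H_k$ acts on it by $i\mu_k$.
In terms of the standard basis $u_1,\dots,u_\ell$ of $\RR^\ell$, the
roots of $\fso_m$ are $\pm u_j\pm u_k$ for $j<k$, together with
$\pm u_k$ if $m$ is odd.

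On $\fk_1$ each $H_k$ acts by one of the operators $\half J_a$, whose
square is $-\tfrac14\one$.  Every weight of $\fk_1$ is therefore a
\textbf{sign vector} $(\pm\half,\dots,\pm\half)$.  None of these is
zero, so $\ft$ is maximal abelian in $\fk$.  The centre of $\fk$ lies
in $\ft$ and the roots span $\RR^\ell$, so the centre is zero and
$\fk$ is compact semisimple.  Since root spaces are one-dimensional,
\emph{the roots of $\fk$ are those of $\fso_m$ together with $N$
distinct sign vectors}.

For $n=7,15$ the product of the operators by which
$2H_1,\dots,2H_\ell$ act on $\fk_1$ is $\gamma_1\cdots\gamma_n$.  This
is a scalar by \eqref{eq:vol}, so the number of minus signs has the
same parity in all $N$ sign vectors.  Replacing $H_1$ by $-H_1$ if
necessary, we take it to be even.

\subsection{$\fk(S^7)\cong\fso_9$}

Here $\ell=4$ and $N=8$, so all eight even sign vectors occur.  They
are $\pm f_1,\dots,\pm f_4$, where the $f_k$ are the orthonormal
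vectors
\begin{equation*}
  \half(1,1,1,1)~,\quad\half(1,1,-1,-1)~,\quad
  \half(1,-1,1,-1)~,\quad\half(1,-1,-1,1)~.
\end{equation*}
The $24$ vectors $\pm f_j\pm f_k$ with $j<k$ are integral and have
squared length $2$, so they are the $24$ roots of $\fso_8$.  The roots
of $\fk$ are thus $\pm f_k$ and $\pm f_j\pm f_k$.  This is the root
system $B_4$ of $\fso_9$.

\subsection{$\fk(S^8)\cong\ff_4$}

Here $\ell=4$ and $N=16$, so every sign vector occurs.  The roots are
\begin{equation*}
  \pm u_k~,\qquad\pm u_j\pm u_k~,\qquad
  \half(\pm u_1\pm u_2\pm u_3\pm u_4)~,
\end{equation*}
which is the standard description of $F_4$ \cite[\S12.1]{Humphreys}.

\subsection{$\fk(S^{15})\cong\fe_8$}

Here $\ell=8$ and $N=2^7$, so every even sign vector occurs.  The
roots are
\begin{equation*}
  \pm u_j\pm u_k~,\qquad\half(\pm u_1\pm\dots\pm u_8)\quad
  \text{with an even number of minus signs}~,
\end{equation*}
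which is the standard description of $E_8$ \cite[\S12.1]{Humphreys}.
This completes the proof of \eqref{eq:main}.

\section{Conclusion}
\label{sec:conc}

We have seen that the Jacobi identity for $\fk(S^n)$ is equivalent to
the single equation $N=n^2-7n+8$.  We end with two remarks on this
equation, neither of which was needed above.
\begin{itemize}
\item \emph{Other spheres.}  Sections~\ref{sec:algebra}
  and~\ref{sec:KSA} apply to every $n\geq4$, and they show that
  $n=7,8,15$ are the only such dimensions in which these brackets
  define a Lie algebra.  Indeed, $N$ is a positive multiple of
  $2^{\lfloor n/2\rfloor}$, the dimension of an irreducible complex
  Clifford module.  For $n=4,5,6$ the values of $q(n)=n^2-7n+8$ are
  $-4,-2,2$, and for $n=9,\dots,14$ they are $26,38,52,68,86,106$.
  None is such a multiple.  For $n\geq16$ we have
  $q(n)<2^{\lfloor n/2\rfloor}$, because this holds for $n=16,17$ and
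  $q(n+2)<2q(n)$ for $n\geq10$.  This agrees with what is read off in
  \cite[\S5]{JMF} from the list of symmetric spaces; see also
  \cite[\S4]{MS}.
\item \emph{Free fermions.}  By \eqref{eq:norm}, the equation can be
  rewritten as
  \begin{equation*}
    \frac{k\dim\fso_m}{k+m-2}=\frac N2~,\qquad\text{where }k=\frac N8~.
  \end{equation*}
  It then says that the Sugawara central charge of $\fso_m$ at level
  $k$ equals that of $N$ free fermions, which is the condition of
  \cite{GNO}.  Formula \eqref{eq:norm} exhibits the difference of the
  two central charges as a positive multiple of a finite sum of
  squares.
\end{itemize}

\end{document}
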